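\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage[small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\td}{\mathrm{td}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\bigO}{\mathcal{O}}

\title{Approximate Equilibria of Two Influence Maximization Games\\ on Arbitrary Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competitive diffusion games and Voronoi games often have no pure Nash equilibrium, even on very simple temporal graphs. We ask how close to an equilibrium the players can get on an arbitrary graph. Our main result is that every $k$-player Voronoi game on every temporal graph has a strategy profile in which no player can raise her payoff by more than a factor of $\bigO(\log^2 k)$, and that such a profile can be computed in polynomial time. The factor does not depend on the graph. For two players, the best possible factor lies between $2$ and $2.62$. Diffusion games admit no such guarantee: already for two players on a static $n$-vertex graph, a factor of $\Omega(\sqrt n)$ can be unavoidable. Our method also gives an exponential improvement on an open problem of Fish, Gonczarowski, and Hart about stable menus of $g$ public goods. It lowers the ratio that guarantees their existence from linear in~$g$ to $\bigO(\log^2 g)$.
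\end{abstract}

\section{Introduction}

When several companies or parties each plant a message at one vertex of a network, the best place for one of them depends on where the others go. Competitive diffusion games and Voronoi games are two standard models of this situation. Boehmer et al.~\cite{BFHLNR} carried both over to temporal graphs, whose edges may change in every time step, and asked when the players can settle in a pure Nash equilibrium.

The answers are mostly negative. Two players have an equilibrium on trees and cycles whose edges never disappear, but both games can lack one on a temporal path~\cite{BFHLNR}. The Voronoi game can also lack one on a grid whose edges never disappear~\cite{PF}. The graph classes known to guarantee equilibria are far too narrow to contain realistic networks.

These counterexamples do not tell us whether the instability is mild or severe. We therefore drop all restrictions on the graph and on the number of players, and measure it. A strategy profile is an \emph{$\alpha$-equilibrium} if no player can multiply her payoff by more than~$\alpha$ by moving to another vertex. How large must $\alpha$ be for such a profile to exist? The two games coincide on static trees and cycles, and the study of exact equilibria suggested that the Voronoi game is the more complicated one~\cite{BFHLNR}. We show that Voronoi games are always within a polylogarithmic factor of an equilibrium, whereas diffusion games can be polynomially far from one.

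\paragraph{Related work.}
The diffusion game is due to Alon et al.~\cite{AFPT}, and the study of equilibria of Voronoi games on graphs goes back to D\"urr and Thang~\cite{DT}. On static graphs, existence of exact equilibria has been settled for a number of graph classes~\cite{BFT,Enomoto,THS} and is NP-hard to decide in general~\cite{DT,EB,Ito}. For temporal graphs, the closest works are those of Boehmer et al.~\cite{BFHLNR} and of Pawlowski and Froese~\cite{PF}. Both treat exact equilibria for two players.

Approximate equilibria have been studied for Hotelling games, in which tied clients are split among the players. Known results concern the line~\cite{BP} or require the number of players to be large compared to the instance~\cite{Fournier}. With sufficiently many players, exact equilibria exist as well~\cite{FHMT}. We know of no earlier nontrivial guarantee that covers all graphs and all numbers of players, even in the static case.

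Our tools come from committee selection. Building on the stable lotteries of Cheng et al.~\cite{CJMW}, Jiang, Munagala, and Wang~\cite{JMW} proved that, for any rankings of $n$ voters, one can pick $k$ candidates so that no outsider is preferred to all of them by more than $\bigO(n/k)$ voters; see~\cite{CLRVW} for better constants. This limits what a newcomer can gain. It gives no lower bound on what each chosen candidate receives, which an equilibrium also needs. Fish, Gonczarowski, and Hart~\cite{FGH} ask for both bounds at once. They want a menu, chosen from $g$ public goods, in which every offered good has at least $t$ users and no other good would attract $u$ users. They left open how the ratio $u/t$ that guarantees such a menu grows with~$g$. The best bounds we know of, reported by Fish~\cite{Fish}, are roughly $8/3$ from below and $g/2+\log_2(g+1)$ from above.

\paragraph{Our contributions.}
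Table~\ref{tab:overview} summarizes our results. The main one is that every $k$-player temporal Voronoi game has an $\bigO(\log^2 k)$-equilibrium, and that one can be found in polynomial time. The proof uses only the order in which the possible positions reach each vertex. It therefore covers static graphs, all other notions of temporal distance, and split ties. It also yields stable menus for $u/t=\bigO(\log^2 g)$. We complement this with bounds for two players and with a polynomial lower bound for diffusion games. We do not determine the optimal factor for Voronoi games or for menus; in both cases it might be a constant.

\begin{table}[t]
\centering
\small
\def\arraystretch{1.25}
\caption{Approximation factors. Here, $n$ is the number of vertices, $k$ the number of players, and $g$ the number of goods. For menus, the factor is the ratio $u/t$. A dash means that we prove no bound.}
\label{tab:overview}
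\begin{tabular}{lll}
\toprule
 & Always achievable & Can be necessary\\
\midrule
\textbf{Diffusion}\\
Any fixed $k\ge2$ & -- & $\Omega(\sqrt n)$ (Theorem~\ref{thm:diff})\\
\midrule
\textbf{Voronoi}\\
Two players & $(3+\sqrt5)/2$ (Theorem~\ref{thm:two}) & $2-\varepsilon$ (Theorem~\ref{thm:lower})\\
Any $k$ & $\bigO(\log^2k)$ (Theorem~\ref{thm:main}) & $2-\varepsilon$ (Theorem~\ref{thm:lower})\\
Any $k$, split ties & $\bigO(\log^2k)$ (Corollary~\ref{cor:split}) & --\\
\midrule
\textbf{Stable menus} & $\bigO(\log^2g)$ (Theorem~\ref{thm:menus}) & about $8/3$ \cite{Fish}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:diff} the lower bound for diffusion games. In Section~\ref{sec:vor}, we turn to Voronoi games. We begin with a lower bound and the two-player case (Section~\ref{sec:two}), then prove the main theorem (Section~\ref{sec:main}), and extend it to variants of the game (Section~\ref{sec:variants}). Section~\ref{sec:menus} treats stable menus.

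\section{Preliminaries}\label{sec:prelim}

We write $[k]:=\{1,\dots,k\}$. For a vector $z$ and a set $W$ of its coordinates, $z(W):=\sum_{v\in W}z_v$.

\subsection{Temporal graphs}

A \emph{temporal graph} $\Gg=(V,(E_t)_{t\ge1})$ has a finite vertex set $V$ and an edge set $E_t$ for each time step~$t$. The graph $(V,E_t)$ is \emph{layer}~$t$. We assume that the layers no longer change from some step $\tau$ on, so that $\Gg$ is given by $E_1,\dots,E_\tau$. \emph{Static} graphs are those with $\tau=1$.

A \emph{temporal walk} traverses its edges in strictly increasing time steps, each in a step in which it is present. The \emph{temporal distance} $\td(u,v)$ is the earliest step in which a temporal walk from $u$ can arrive at~$v$. It is $0$ if $u=v$, and $\infty$ if $v$ cannot be reached. All temporal distances can be computed in polynomial time.

\subsection{Games on temporal graphs}

We use the two games as defined in~\cite{BFHLNR}. Each of $k\ge2$ players chooses a vertex $p_i$, her \emph{position}. The tuple $p=(p_1,\dots,p_k)$ is the \emph{strategy profile}, and $u_i(p)$ denotes the payoff of player~$i$.

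\paragraph{Temporal diffusion games.}
In $\Diff(\Gg,k)$, every position receives the color of its player at time~$0$, or turns gray if several players chose it. In step~$t$, each uncolored vertex looks at the players' colors that its neighbors in layer $t$ had at time $t-1$. If it sees exactly one such color, it adopts it. If it sees several, it turns gray. Colors are permanent, and gray does not spread. A player's payoff is the number of vertices that end up with her color.

\paragraph{Temporal Voronoi games.}
In $\Vor(\Gg,k)$, player $i$ wins the vertices $v$ with $\td(p_i,v)<\td(p_j,v)$ for all $j\ne i$, and her payoff is their number. Tied vertices count for nobody. In particular, two players in the same position both receive~$0$.

\begin{definition}
A strategy profile $p$ is an \emph{$\alpha$-equilibrium} if no player $i$ can obtain a payoff larger than $\alpha\cdot u_i(p)$ by changing only her own position.
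\end{definition}

\paragraph{Distance tables.}
Our positive results hold in a more general setting. A \emph{distance table} consists of a finite nonempty set $C$ of \emph{positions}, a set $N$ of $n\ge1$ \emph{clients}, and an arbitrary function $d\colon C\times N\to\mathbb R\cup\{\infty\}$. For $S\subseteq C$, let $d(S,v):=\min_{c\in S}d(c,v)$, with $d(\emptyset,v):=\infty$. We define
\[
R(c\mid S):=\{v\in N : d(c,v)<d(S,v)\},\qquad r(c\mid S):=|R(c\mid S)|,\qquad L(S):=\max_{c\in C}r(c\mid S).
\]
Thus $R(c\mid S)$ is the set of clients that $c$ wins against~$S$. It can only shrink when $S$ grows. We call $L(S)$ the \emph{threat} to~$S$.

In the $k$-player game on the table, player $i$ picks $p_i\in C$ and receives $u_i(p)=r(p_i\mid S)$, where $S=\{p_j: j\ne i\}$. Her best response is worth $L(S)$. The game $\Vor(\Gg,k)$ is the case $C=N=V$ and $d=\td$.

\section{Temporal diffusion games}\label{sec:diff}

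In a diffusion game, a gray vertex blocks the way for everybody. We use this to let one position shut out another almost completely, in a cyclic pattern. Static graphs suffice for this purpose.

\begin{theorem}\label{thm:diff}
For all $k\ge2$ and $m\ge1$, there is a static graph $G$ with $\bigO(km^2)$ vertices such that $\Diff(G,k)$ has no $\alpha$-equilibrium with $\alpha<m/(k+15)$. For $k=2$, the graph is connected.
\end{theorem}

The graph $G$ consists of a \emph{main component} and $k-2$ further components, each a star with $m^2$ leaves. The main component has three \emph{hubs} $h_0,h_1,h_2$, with indices taken modulo~$3$, and $m$ \emph{gadgets} of each type $i\in\{0,1,2\}$. A gadget of type $i$ has three \emph{connectors}: $x$ is adjacent to $h_{i-1}$ and $h_i$, $y$ is adjacent to $h_i$, and $y'$ is adjacent to~$h_{i+1}$. It also has a \emph{gate}, which is adjacent to the three connectors and to $m$ leaves (see Figure~\ref{fig:gadget}). The main component has $12m+3$ vertices that are not leaves.

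\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,draw,thick,fill=gray!10,inner sep=2.2pt}]
\node[v,label=above:$h_{i-1}$] (a) at (0,0) {};
\node[v,label=above:$h_i$] (b) at (2.4,0) {};
\node[v,label=above:$h_{i+1}$] (c) at (4.8,0) {};
\node[v,label=left:$x$] (x) at (0.9,-1) {};
\node[v,label=right:$y$] (y) at (2.4,-1) {};
\node[v,label=right:$y'$] (w) at (3.9,-1) {};
\node[v,label=right:{\ gate}] (z) at (2.4,-2) {};
\node[v] (l1) at (1.2,-3) {};
\node[v] (l2) at (1.9,-3) {};
\node at (2.75,-3) {$\cdots$};
\node[v,label=right:{$m$ leaves}] (l3) at (3.6,-3) {};
\draw[thick] (a)--(x)--(b)--(y) (c)--(w) (x)--(z) (y)--(z) (w)--(z) (z)--(l1) (z)--(l2) (z)--(l3);
\end{tikzpicture}
\caption{A gadget of type $i$. If two players start on $h_{i-1}$ and $h_i$, then $x$ turns gray and the player on $h_i$ wins the gate.}
\label{fig:gadget}
\end{figure}

Fix a strategy profile, and call a gadget \emph{free} if it contains no position. Colors can enter a free gadget only through the hubs. If some hub ever receives a player's color, let $s$ be the first time at which this happens, and let $Q$ be the set of hubs that have a player's color at time~$s$.

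\begin{observation}\label{obs:gate}
In a free gadget, exactly the connectors with a neighbor in $Q$ are colored in step $s+1$. The gate receives the color of a player if and only if this is the only player's color on the connectors at time $s+1$. The leaves are won by the player who wins the gate, if there is one.
\end{observation}

\begin{proof}
The gadget is uncolored at time~$s$, which gives the first claim. At least one connector receives a player's color in step $s+1$. For a gadget of type~$i$, this is $y$ if $h_i\in Q$, it is $y'$ if $h_{i+1}\in Q$, and it is $x$ if $Q=\{h_{i-1}\}$. Hence the color of the gate is decided in step $s+2$. The leaves have no neighbor other than the gate.
\end{proof}

\begin{lemma}\label{lem:onewinner}
At most one player wins gates of free gadgets.
\end{lemma}

\begin{proof}
Suppose that two different colors $c$ and $c'$ win gates of free gadgets, of types $i$ and $i'$, respectively. By Observation~\ref{obs:gate}, both colors occur in~$Q$.

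Consider the first of these gadgets. No connector in it receives color $c'$ in step $s+1$. Because of $y$ and $y'$, the only hub in $Q$ with color $c'$ is therefore $h_{i-1}$. Because of $x$, we must then have $h_i\in Q$. Finally, $h_i$ passes its color to $y$, so it has color~$c$.

By symmetry, the only hub in $Q$ with color $c$ is $h_{i'-1}$, and $h_{i'}\in Q$ has color~$c'$. It follows that $i'-1\equiv i$ and $i'\equiv i-1 \pmod 3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Take any strategy profile. There are $k$ players and $k-1$ components, so some component contains two players. If it is a star, then one of them does not win the center and has payoff at most~$1$. If it is the main component, then by Lemma~\ref{lem:onewinner} one of them wins no leaf of a free gadget. At most $k$ gadgets are not free, so her payoff is at most $12m+3+km$. In both cases, some player has payoff at most $(k+15)m$.

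We show that she can obtain at least~$m^2$. If some star contains none of the other players, then she moves to its center. Otherwise, at most one other player is in the main component. If there is one and she stands on a hub $h_{i-1}$, then our player moves to $h_i$ and, by Observation~\ref{obs:gate}, wins all $m$ gates of type~$i$. If no other player stands on a hub, then our player moves to any hub and wins the gates of all free gadgets, of which there are at least $3m-1\ge m$. Each gate brings $m$ leaves.
\end{proof}

\section{Temporal Voronoi games}\label{sec:vor}

In a Voronoi game, the winner of a vertex is determined by a fixed ranking of the positions. We will see that this alone rules out the behavior of Section~\ref{sec:diff}.

\subsection{A lower bound and two players}\label{sec:two}

Some loss is unavoidable. To show this, we realize the classical Condorcet cycle, which also gives the lower bounds of~$2$ in~\cite{FGH,JMW}, by a temporal graph.

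\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $\alpha<2$, there is a temporal graph $\Gg$ such that $\Vor(\Gg,k)$ has no $\alpha$-equilibrium.
\end{theorem}

\begin{proof}
Let $m\ge2$. The main component has vertices $c_0,\dots,c_{m-1}$ and disjoint groups $W_0,\dots,W_{m-1}$ of $m$ further vertices each, with indices taken modulo~$m$. The edges between $c_j$ and $W_i$ are present exactly in layer $1+((j-i)\bmod m)$. We add $k-2$ stars with $m^2$ vertices each, whose edges are present in layer~$1$.

Let $q\in\{c_j\}\cup W_j$ and $w\in W_i$ with $i\not\equiv j$. We claim that $\td(q,w)\ge1+((j-i)\bmod m)$. Describe each edge of a temporal walk from $q$ by integers $(a,b)$ such that it joins $c_a$ to $W_b$ in layer $1+a-b$. For the first edge we can take $a=j$ or $b=j$, so $a\ge j\ge b$. Each further edge shares a vertex with its predecessor, so we can keep one of the two integers. As the layer increases, either $a$ increases or $b$ decreases. Thus $a\ge j\ge b$ holds throughout. An edge that arrives at $w$ has $b\equiv i$ and lies in layer $1+a-b\ge1+j-b\ge1+((j-i)\bmod m)$, as claimed. On the other hand, $\td(c_{j-1},w)\le(j-i)\bmod m$. Hence $c_{j-1}$ wins at least $m(m-1)$ vertices against~$q$.

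In any strategy profile, some component contains two players, and one of them has payoff at most $m(m+1)/2$. If some star contains no other player, she can obtain $m^2$ at its center. Otherwise, she has at most one opponent in the main component and can obtain $m(m-1)$ there. So she can gain a factor of $2(m-1)/(m+1)$, which exceeds $\alpha$ for large~$m$.
\end{proof}

For two players, the setting of~\cite{BFHLNR,PF}, this is not far from the truth.

\begin{theorem}\label{thm:two}
The two-player game on any distance table has a $\frac{3+\sqrt5}{2}$-equilibrium, which can be found in polynomial time.
\end{theorem}

\begin{proof}
Write $f(a,b):=r(a\mid\{b\})$ and $L(b):=L(\{b\})$. If $d(a,v)<d(c,v)$, then $d(a,v)<d(b,v)$ or $d(b,v)<d(c,v)$. Hence
\begin{equation}\label{eq:triangle}
f(a,c)\le f(a,b)+f(b,c).
\end{equation}
Fix a best response to every position. Following best responses leads into a cycle $q_0,q_1,\dots,q_\ell=q_0$ with $f(q_{s+1},q_s)=L(q_s)$ for all $s<\ell$. Number the cycle so that $\mu:=L(q_0)$ is the smallest of these values. Let $\beta:=(\sqrt5-1)/2$, so that $1+1/\beta=1/(1-\beta)=(3+\sqrt5)/2$.

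Let $s\ge1$ be the smallest index with $f(q_0,q_s)\ge\beta\mu$. It exists: if $\mu=0$, then $s=1$, and otherwise $\ell\ge2$ and $f(q_0,q_{\ell-1})=L(q_{\ell-1})\ge\mu$. By minimality, and since $f(q_0,q_0)=0$, we have $f(q_0,q_{s-1})\le\beta\mu$. Now \eqref{eq:triangle} gives
\begin{align*}
f(q_s,q_0)&\ge f(q_s,q_{s-1})-f(q_0,q_{s-1})\ge(1-\beta)\,L(q_0),\\
L(q_s)&\le L(q_0)+f(q_0,q_s)\le(1+1/\beta)\,f(q_0,q_s).
\end{align*}
So $(q_0,q_s)$ is the desired profile.
\end{proof}

\subsection{Any number of players}\label{sec:main}

This subsection is devoted to our main result. We have not tried to optimize the constant.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $J:=\lceil\log_2k\rceil+2$. The $k$-player game on any distance table has a $2^{14}J^2$-equilibrium, which can be found in time polynomial in $k$ and the size of the table. In particular, this holds for $\Vor(\Gg,k)$ on every temporal graph~$\Gg$.
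\end{theorem}

As is common for approximate equilibria~\cite{CR}, we look for a potential that can be decreased whenever some player is far from a best response. It must rise only a little when a player with a small payoff gives up her position. We capture this as follows.

\begin{definition}
A function $\Phi\colon2^C\to\mathbb R_{\ge0}$ is \emph{$J$-tame} if $0\le\Phi(S)-\Phi(S\cup\{c\})\le J\cdot r(c\mid S)$ for all $S\subseteq C$ and $c\in C$.
\end{definition}

The potential must also fall substantially when that player is placed well. The obvious choices fail. The sum of the clients' distances can rise by an arbitrary amount per lost client. The threat $L(S)$ is $1$-tame, but it need not fall at all when one of many attractive positions becomes occupied.

The proof has three parts. In Part~I, we show that a few positions can protect most of a given set of clients. In Part~II, we use this to build tame functions that can be decreased by adding a \emph{set} of positions whenever the threat is large. In Part~III, we turn these set additions into moves of single players.

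\paragraph{Part~I: Protecting clients with few positions.}
The next lemma is a weighted form of one round of the rounding procedure of Jiang, Munagala, and Wang~\cite{JMW}, and rests on the minimax argument of Cheng et al.~\cite{CJMW}. We prove it in the form that we need.

\begin{lemma}\label{lem:cover}
Let $z\in[0,1]^N$, let $Z:=z(N)$, and let $h\ge1$ be an integer. There are a nonempty set $A\subseteq C$ with $|A|\le4h$ and a set $W\subseteq N$ with $z(N\setminus W)\le Z/4$ such that
\[
z\bigl(W\cap R(c\mid A)\bigr)\le Z/h\qquad\text{for all }c\in C.
\]
For rational $z$, they can be computed in time polynomial in $h$ and the input size.
\end{lemma}

\begin{proof}
For a probability distribution $x$ on $C$, put
\[
q_v(x,c):=x\bigl(\{b\in C: d(b,v)\le d(c,v)\}\bigr),\qquad
F(x,c):=\sum_{v\in N}z_v\max\{0,\,1-h\,q_v(x,c)\}.
\]
Let $y$ be any distribution on $C$, and fix a client~$v$. Divide $[0,1]$ into intervals of lengths $y_c$, arranged by nondecreasing $d(c,v)$. Every point in the interval of $c$ is at most $q_v(y,c)$, so
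\[
\sum_{c\in C}y_c\max\{0,\,1-h\,q_v(y,c)\}\le\int_0^1\max\{0,\,1-h\xi\}\,d\xi=\frac1{2h}.
\]
Hence $\min_x\sum_cy_cF(x,c)\le Z/(2h)$ for every~$y$. The sum is continuous, convex in $x$, and linear in~$y$. By the minimax theorem, there is a single distribution $x$ with $F(x,c)\le Z/(2h)$ for all~$c$. It can be found by linear programming.

For each client $v$, let $\rho_v$ be the smallest of the values $d(b,v)$ for which $q_v(x,b)\ge1/(2h)$. If $d(c,v)<\rho_v$, then $q_v(x,c)<1/(2h)$, so $v$ contributes at least $z_v/2$ to $F(x,c)$. Therefore
\begin{equation}\label{eq:threshold}
z\bigl(\{v\in N: d(c,v)<\rho_v\}\bigr)\le Z/h\qquad\text{for all }c\in C.
\end{equation}

Say that $b$ \emph{serves} $v$ if $d(b,v)\le\rho_v$. A position drawn from $x$ serves each client with probability at least $1/(2h)$. So in any set of clients, some position serves at least a $1/(2h)$ fraction of the weight. Choose $4h$ positions greedily, each serving as much unserved weight as possible. Let $A$ be the set of these positions and $W$ the set of clients they serve. Then $z(N\setminus W)\le(1-\frac1{2h})^{4h}Z\le Z/4$. Every $v\in W\cap R(c\mid A)$ satisfies $d(c,v)<d(A,v)\le\rho_v$, so \eqref{eq:threshold} completes the proof.
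\end{proof}

\paragraph{Part~II: Tame potentials.}
Instead of the threat itself, we measure how many clients would have to be ignored, fractionally, to bring the threat down to a given level.

\begin{definition}
For $\lambda\ge0$, the \emph{excess} of $S\subseteq C$ over $\lambda$ is
\[
e_\lambda(S):=\min\Bigl\{z(N) : z\in[0,1]^N,\ \sum_{v\in R(c\mid S)}(1-z_v)\le\lambda\ \text{ for all }c\in C\Bigr\}.
\]
\end{definition}

This is a linear program, and the all-ones vector is feasible for it.

\begin{lemma}\label{lem:excess}
The excess is nonincreasing in $\lambda$, and each function $e_\lambda$ is $1$-tame. Moreover,
\[
L(S)-\lambda\le e_\lambda(S)\le\min\{n,\ |C|\cdot L(S)\}.
\]
\end{lemma}

\begin{proof}
Increasing $\lambda$ or enlarging $S$ only relaxes the constraints. Next, take an optimal vector for $S\cup\{c\}$ and raise it to $1$ on $R(c\mid S)$. The result is feasible for $S$, because $R(b\mid S)\setminus R(c\mid S)\subseteq R(b\mid S\cup\{c\})$ for every $b\in C$. Thus $e_\lambda(S)\le e_\lambda(S\cup\{c\})+r(c\mid S)$. The lower bound follows from the constraint of a position that attains $L(S)$. For the upper bound, use the indicator vector of $\bigcup_{c}R(c\mid S)$.
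\end{proof}

By Part~I, we can remove most of the excess at the price of raising the level slightly.

\begin{lemma}\label{lem:step}
Let $\delta>0$ and $Z:=e_\lambda(S)\ge\delta$. There is a nonempty set $A\subseteq C$ with $|A|\le8Z/\delta$ and $e_{\lambda+\delta}(S\cup A)\le Z/4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to an optimal vector $z$ for $e_\lambda(S)$, with $h:=\lceil Z/\delta\rceil\le2Z/\delta$. Let $z'$ be $0$ on $W$ and equal to $z$ elsewhere. Then $z'(N)\le Z/4$, and every $c\in C$ satisfies
\[
\sum_{v\in R(c\mid S\cup A)}(1-z'_v)\le\sum_{v\in R(c\mid S)}(1-z_v)+z\bigl(W\cap R(c\mid A)\bigr)\le\lambda+\delta.\qedhere
\]
\end{proof}

Applying this step over and over would raise the level without bound. We therefore keep track of $J$ levels at once, somewhat like the logarithmic method for dynamic data structures~\cite{BS}. For $\delta>0$ and an integer $J\ge2$, let
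\[
\Phi^{\delta}(S):=\sum_{j=1}^Je_{j\delta}(S).
\]
By Lemma~\ref{lem:excess}, this function is $J$-tame and takes values in $[0,Jn]$.

\begin{lemma}\label{lem:batch}
Suppose that $L(S)\ge2J\delta$ and $e_\delta(S)\le2^{J-2}L(S)$. Then there is a nonempty set $A\subseteq C$ with
\[
\Phi^\delta(S\cup A)+\frac{\delta}{32}\,|A|\le\Phi^\delta(S).
\]
For rational $\delta$, it can be computed in time polynomial in $J$, $1/\delta$, and the input size.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess}, $e_{J\delta}(S)\ge L(S)-J\delta\ge L(S)/2$. If we had $e_{(j+1)\delta}(S)<e_{j\delta}(S)/2$ for all $j\in[J-1]$, then $e_{J\delta}(S)<2^{-(J-1)}e_\delta(S)\le L(S)/2$, a contradiction. So there is a $j\in[J-1]$ with $e_{(j+1)\delta}(S)\ge Z/2$, where $Z:=e_{j\delta}(S)$. Note that $Z\ge e_{J\delta}(S)\ge L(S)/2\ge\delta$.

Let $A$ be given by Lemma~\ref{lem:step} for $\lambda=j\delta$. Adding $A$ to $S$ lowers the term $e_{(j+1)\delta}$ by at least $Z/2-Z/4=Z/4\ge\delta|A|/32$, and it raises no other term. Finding $A$ takes $J$ linear programs and one application of Lemma~\ref{lem:cover} with $h\le2n/\delta$.
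\end{proof}

With $J$ about $\log_2n$, the second hypothesis of Lemma~\ref{lem:batch} would always hold. To get by with $J$ about $\log_2k$, we need a substitute for the case that it fails for some set~$B$. In that case, $B$ leaves so many opportunities that $k$ players can never use them all up, and we simply count the clients whose distance is not yet smaller than under~$B$:
\[
\Gamma_B(S):=\bigl|\{v\in N: d(S,v)\ge d(B,v)\}\bigr|.
\]

\begin{lemma}\label{lem:abundant}
The function $\Gamma_B$ is $1$-tame. If $e_\delta(B)>k\cdot L(B)$, then for every $S\subseteq C$ with $|S|\le k$ there is a position $c$ with $\Gamma_B(S\cup\{c\})+\delta\le\Gamma_B(S)$.
\end{lemma}

\begin{proof}
Let $D:=\bigcup_{b\in S}R(b\mid B)$ be the set of clients not counted by $\Gamma_B(S)$. For every $c\in C$,
\[
\Gamma_B(S)-\Gamma_B(S\cup\{c\})=\bigl|\{v : d(c,v)<d(B,v)\le d(S,v)\}\bigr|=|R(c\mid B)\setminus D|.
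\]
The set in the middle is contained in $R(c\mid S)$, which proves tameness. If $|S|\le k$, then $|D|\le k\cdot L(B)<e_\delta(B)$. So the indicator vector of $D$ is infeasible for the program defining $e_\delta(B)$. This means that $|R(c\mid B)\setminus D|>\delta$ for some~$c$.
\end{proof}

\paragraph{Part~III: The algorithm.}
Two obstacles remain. First, Lemma~\ref{lem:batch} may ask for many new positions, while only one player may be dissatisfied. We cannot hide spare players on top of others either, since they would earn nothing there. So we store the new positions as a \emph{plan}, charge a price for each, and carry out the plan one move at a time. Second, the right value of $\delta$ depends on the current profile. So we maintain a plan for every scale and combine the scales with geometric weights.

From now on, $J=\lceil\log_2k\rceil+2$ and $\alpha:=2^{14}J^2$. The \emph{scales} are the integers $\ell$ with $0\le\ell\le\log_4n$. For each of them, let
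\[
\delta_\ell:=\frac{4^\ell}{2J}\qquad\text{and}\qquad a_\ell:=\frac{\delta_\ell}{32}=\frac{4^\ell}{64J}.
\]
Algorithm~\ref{alg} maintains, for each scale $\ell$, a $J$-tame function $\Phi_\ell$ and a plan $T_\ell\subseteq C$. We measure its progress by
\[
\Psi:=\sum_\ell2^{-\ell}\bigl(\Phi_\ell(P\cup T_\ell)+a_\ell|T_\ell|\bigr)\ \ge0,
\]
where $P$ is the set of occupied positions.

\begin{algorithm}[t]
\caption{Compute an $\alpha$-equilibrium.}\label{alg}
\textbf{Input}: A distance table and any strategy profile $p$ of $k$ players.\\
\textbf{Output}: An $\alpha$-equilibrium.

\medskip
For every scale $\ell$, set $\Phi_\ell:=\Phi^{\delta_\ell}$ and $T_\ell:=\emptyset$.

While some player $i$ has $L(S)>\alpha\cdot u_i(p)$, where $S:=\{p_j:j\ne i\}$, perform a \emph{round}:
\begin{enumerate}
\item[(1)] Insert $p_i$ into $T_\ell$ for every scale $\ell$ with $a_\ell\le J\cdot u_i(p)$. Take player $i$ off her position.
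\item[(2)] Let $s:=\lfloor\log_4L(S)\rfloor$. If $T_s=\emptyset$:
\begin{enumerate}
\item[(a)] If scale $s$ has not been switched before and $e_{\delta_s}(S)>k\cdot L(S)$, then \emph{switch} it by setting $\Phi_s:=\Gamma_S$.
\item[(b)] Let $T_s$ be a nonempty set with $\Phi_s(S\cup T_s)+a_s|T_s|\le\Phi_s(S)$.
\end{enumerate}
\item[(3)] Place player $i$ on any $c\in T_s$ and delete $c$ from $T_s$.
\end{enumerate}
Return $p$.
\end{algorithm}

\begin{lemma}\label{lem:welldefined}
Every round of Algorithm~\ref{alg} can be carried out in polynomial time.
\end{lemma}

\begin{proof}
In a round, we have $1\le L(S)\le n$, so $s$ is a scale. Only Step~(2b) needs an argument. If scale $s$ has been switched, now or earlier, then $\Phi_s=\Gamma_B$ for a set $B$ with $e_{\delta_s}(B)>k\cdot L(B)$. Since $|S|\le k$ and $a_s\le\delta_s$, Lemma~\ref{lem:abundant} shows that some one-element set works, and we can try them all. Otherwise, $\Phi_s=\Phi^{\delta_s}$ and $e_{\delta_s}(S)\le k\cdot L(S)\le2^{J-2}L(S)$. As $L(S)\ge4^s=2J\delta_s$ and $1/\delta_s\le2J$, Lemma~\ref{lem:batch} provides the set in polynomial time.
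\end{proof}

\begin{lemma}\label{lem:progress}
Apart from the change caused by a switch, every round decreases $\Psi$ by at least $1/(128J)$.
\end{lemma}

\begin{proof}
Let $u:=u_i(p)=r(p_i\mid S)$ be the payoff of the moving player at the start of the round, and put $y:=8J\sqrt u$.

Step~(1) replaces $P$ by~$S$. If $a_\ell\le Ju$, then the set $P\cup T_\ell$ stays the same and $a_\ell|T_\ell|$ grows by at most~$a_\ell$. If $a_\ell>Ju$, then $T_\ell$ stays the same and, by tameness, $\Phi_\ell(P\cup T_\ell)$ grows by at most $J\cdot r(p_i\mid S\cup T_\ell)\le Ju$. So $\Psi$ grows by at most
\[
\sum_\ell2^{-\ell}\min\{a_\ell,Ju\}=\frac1{64J}\sum_\ell\min\Bigl\{2^\ell,\frac{y^2}{2^\ell}\Bigr\}\le\frac{4y}{64J}.
\]
For the last inequality, note that the terms with $2^\ell\le y$ and those with $2^\ell>y$ each form a geometric series with sum at most~$2y$.

Step~(2b) does not increase $\Psi$, by the choice of~$T_s$.

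Step~(3) leaves $P\cup T_s$ unchanged and shortens $T_s$ by one position. For the other scales, it can only enlarge $P\cup T_\ell$. So it decreases $\Psi$ by at least $2^{-s}a_s=2^s/(64J)$.

Finally, $4^{s+1}>L(S)>\alpha u=256y^2$, and hence $4y<2^{s-1}$. The net decrease is therefore at least $2^{s-1}/(64J)\ge1/(128J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially, $\Psi\le\sum_\ell2^{-\ell}Jn\le2Jn$. Each scale $\ell$ is switched at most once, and this increases $\Psi$ by at most $2^{-\ell}n$. All switches together thus add at most~$2n$. By Lemma~\ref{lem:progress}, the algorithm stops after at most $256J(J+1)n$ rounds, each of which takes polynomial time by Lemma~\ref{lem:welldefined}. When it stops, no player can obtain more than $\alpha$ times her payoff.
\end{proof}

The proof shows slightly more. From any initial profile, and in whatever order dissatisfied players come forward, $\bigO(n\log^2k)$ moves suffice, provided that each player goes where the algorithm sends her.

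\subsection{Variants of the game}\label{sec:variants}

Boehmer et al.~\cite{BFHLNR} suggest studying other distance notions and the splitting of gray vertices. Theorems~\ref{thm:two} and~\ref{thm:main} assume nothing about the distances. They hold for non-strict, shortest, and fastest walks, and for the reverse Voronoi game of~\cite{PF}. They also hold if each player chooses $b$ seed vertices: let $C$ consist of all $b$-element vertex sets, and let $d$ be the distance from the closest seed. The factor does not depend on~$b$, although the size of the table does.

With \emph{split ties}, as in~\cite{DT}, every vertex that is reached at all is divided equally among the players who reach it first.

\begin{corollary}\label{cor:split}
On every temporal graph, the $k$-player Voronoi game with split ties has an $\bigO(\log^2k)$-equilibrium.
\end{corollary}

\begin{proof}
Let $C:=V\times[k]$ contain $k$ copies of each vertex, and let $\Pi$ be the set of all bijections $\pi\colon C\to[\,|C|\,]$. Take $N:=V\times\Pi$ and
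\[
d\bigl((c,j),(v,\pi)\bigr):=\td(c,v)+\frac{\pi(c,j)}{|C|+1}.
\]
Thus every client breaks ties by its own order~$\pi$. If the players occupy distinct elements of~$C$, then their payoffs are exactly $|\Pi|$ times their payoffs in the game with split ties.

Consider the profile given by Theorem~\ref{thm:main} for this table. For every vertex $v$, each player can move to a copy of $v$ that no other player occupies. There she wins the clients $(v,\pi)$ for which $\pi$ ranks this copy first. So all best responses have positive value, all payoffs are positive, and the players occupy distinct elements. Moreover, every deviation in the game with split ties corresponds to a move to such a free copy. The underlying vertices therefore form the desired equilibrium.
\end{proof}

\section{Stable menus of public goods}\label{sec:menus}

In the model of Fish, Gonczarowski, and Hart~\cite{FGH}, each of $n$ agents strictly ranks some of $g$ goods. A \emph{menu} is a set of goods. Every agent uses her favorite among the goods on the menu that she ranks, if there is one. For positive integers $t$ and $u$, a menu is \emph{$(t,u)$-stable} if every good on it has at least $t$ users, and every other good would have fewer than $u$ users if it were added. The size of the menu is not prescribed, so Part~II alone suffices.

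\begin{theorem}\label{thm:menus}
Let $J:=\bigl\lceil\log_2\min\{g,\lceil n/t\rceil\}\bigr\rceil+2$. If $u\ge64J^2t$, then a $(t,u)$-stable menu exists for all preferences, and it can be found in polynomial time.
\end{theorem}

\begin{proof}
Let the goods be the positions and the agents the clients. Let $d(c,v)$ be the rank that $v$ gives to~$c$, or $\infty$ if she does not rank it. A menu $S$ is $(t,u)$-stable exactly if $r(c\mid S\setminus\{c\})\ge t$ for all $c\in S$ and $L(S)<u$. Put $\delta:=32Jt$ and
\[
\Theta(S):=\Phi^\delta(S)+Jt\,|S|.
\]
Start with $S=\emptyset$, and apply the following two operations as long as $S$ is not stable.

If some $c\in S$ has at most $t-1$ users, then remove it. Since $\Phi^\delta$ is $J$-tame, $\Theta$ decreases by at least~$J$.

Otherwise, $L(S)\ge u\ge2J\delta$. In particular $L(S)\ge t$, so Lemma~\ref{lem:excess} gives
\[
e_\delta(S)\le\min\{g,\,n/t\}\cdot L(S)\le2^{J-2}L(S).
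\]
Add the set $A$ from Lemma~\ref{lem:batch} to~$S$. As $\delta/32=Jt$, this does not increase~$\Theta$. It strictly decreases $\Phi^\delta$, so at least one good is new.

We have $\Theta(\emptyset)\le Jn$ and $\Theta\ge0$. Hence there are at most $n$ removals, and consequently at most $g+n$ additions. The process ends with a stable menu.
\end{proof}

Let $u_g(t)$ be the least $u$ that guarantees a $(t,u)$-stable menu for $g$ goods. The open question in~\cite{FGH} asks in particular for the growth of $\max_{t\ge2}(u_g(t)-1)/(t-1)$. By Theorem~\ref{thm:menus}, it is $\bigO(\log^2g)$.

\section{Conclusion}

Exact equilibria of the two games are guaranteed only on very special temporal graphs. Approximate equilibria separate the games sharply. For Voronoi games, the loss can be bounded in terms of the number of players alone. For diffusion games, it can grow polynomially with the graph.

The main question we leave open is whether a constant factor always suffices for Voronoi games, and likewise for stable menus. Our proof loses one factor of $J$ because the threat may use all $J$ levels, and a second one because a lost client is charged on each of them. It would also be interesting to find the exact factor for two players, and to make Corollary~\ref{cor:split} algorithmic with the same bound. For diffusion games, we do not know whether the exponent $1/2$ in Theorem~\ref{thm:diff} is optimal, or which graph classes allow a constant factor.

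\end{document}
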